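\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\QQ{{\mathbb Q}}
\def\cA{{\mathcal A}}
\def\cM{{\mathcal M}}
\def\cS{{\mathcal S}}
\def\one{{\mathbf 1}}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Superlinear complexity: an elementary proof]{Low superlinear complexity in every strong orbit equivalence class: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cecchi Bernales and Donoso proved that every simple dimension group with unit is the dimension group of a minimal subshift whose complexity is negligible with respect to a prescribed superlinear sequence. We give a short proof that starts from the definitions and uses no Bratteli--Vershik model. It rests on writing large integers as positive combinations of two primes, and on the fact that a concatenation or a power creates at most $n$ new factors of length $n$. A variation gives Toeplitz subshifts of low complexity, without the divisibility assumption of the original result.
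\end{abstract}

\maketitle

\section{Introduction}

Giordano, Putnam and Skau \cite{GPS} classified Cantor minimal systems up to strong orbit equivalence by their dimension groups with unit. This invariant does not see entropy: each class contains a system of entropy zero, by Boyle and Handelman \cite{BH}, and one of any finite entropy, by Sugisaki \cite{Su03}. It does see very slow growth of the complexity $p_Y$ of a minimal subshift, since $\liminf p_Y(n)/n<\infty$ forces the group to have finite rational rank \cite{DDMP}. Cecchi Bernales and Donoso \cite{CD} showed that no superlinear upper bound on $p_Y$ restricts the group. The purpose of this note is to give a simpler proof of their theorem.

\begin{theorem}[{\cite[Theorem 1.1]{CD}}]\label{thm:main}
Let $(G,G^+,u)$ be a simple dimension group with unit and let $(p_n)$ be positive real numbers with $n/p_n\to0$. There is a minimal subshift $(Y,S)$ such that
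\begin{enumerate}
\item $K^0(Y,S)\cong(G,G^+,u)$ as ordered groups with unit;
\item $p_Y(n)/p_n\to0$.
\end{enumerate}
\end{theorem}

The subshift we construct uses only two letters. The classification theorem turns the statement into a dynamical one.

\begin{theorem}[{\cite[Theorem 1.2]{CD}}]\label{thm:soe}
For $(p_n)$ as above, every Cantor minimal system is strongly orbit equivalent to a minimal subshift $(Y,S)$ with $p_Y(n)/p_n\to0$.
\end{theorem}

The same method handles Toeplitz subshifts.

\begin{theorem}\label{thm:toeplitz}
In Theorem \ref{thm:main}, suppose that $G$ is divisible, or that $(G,G^+,u)$ is the dimension group of a Toeplitz subshift. Then $(Y,S)$ can be chosen to be Toeplitz.
\end{theorem}

The divisible case is \cite[Theorem 1.3]{CD}. The other case is left open at the end of that paper. Toeplitz subshifts with other prescribed features in a given class are built in \cite{Su01,ChD,CD26}.

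\subsection*{Invariant measures}
A minimal subshift with $\liminf p_Y(n)/n<\infty$ has finitely many ergodic measures \cite{Bo}, and Cyr and Kra \cite{CK} showed that this threshold is sharp. Downarowicz \cite{Do} realized all Choquet simplices with Toeplitz subshifts. From Theorem \ref{thm:toeplitz} we recover the common refinement of the last two results.

\begin{theorem}[{\cite[Theorem 1.4]{CD}}]\label{thm:simplex}
For $(p_n)$ as above, every metrizable Choquet simplex is affinely homeomorphic to the set $\cM(Y,S)$ of invariant probability measures of a Toeplitz subshift with $p_Y(n)/p_n\to0$.
\end{theorem}

\subsection{Methods and organization}
We present $G$ by matrices $B_i$ whose rows are distinct and whose entries are much larger than their dimensions. Then $Y$ is generated by the morphisms
\[
a\longmapsto 1^{B_i(a,1)}\,2^{B_i(a,2)}\cdots m_i^{B_i(a,m_i)}.
\]
The plan of enlarging the entries by doubling the coordinates comes from \cite{CD}. Each of the three steps needed to carry it out becomes simpler here.

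\begin{itemize}
\item \emph{The matrices.} In \cite{CD} they are split by Euclidean division and then conjugated by rational ``adapted'' matrices, and a special order on the edges is needed to make the morphisms injective. We use one integer factorization, Lemma \ref{lem:split}. The two matrix operations of \cite{CD} amount to this factorization with the multipliers $h$ and $h+1$. Taking distinct primes instead also separates the rows, so the letters can be written in increasing order.

\item \emph{The complexity.} The proof in \cite{CD} imports the repetition complexity estimates of \cite[Section 6]{DDMP}, and distinguishes two ranges of $n$ at each level according to the lengths of the words. We replace this by a direct count, Lemma \ref{lem:count}, in which these lengths play no role. Its principle is borrowed from grammar compression; see \cite{Ch+} for concatenations and \cite{KP} for powers.

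\item \emph{The dimension group.} In \cite{CD} it is identified through a Bratteli--Vershik system \cite{HPS} and a conjugacy criterion from \cite{DDMP}. We compute it on the subshift itself, in Lemma \ref{lem:group}. This is the classical tower argument of \cite{HPS,DHS}, which in our setting is short enough to give in full.
\end{itemize}
The later papers \cite{ChD,CD26} also work with Bratteli--Vershik models. The second refines the splitting in order to prescribe entropy, and refers to \cite{CD} for Theorem \ref{thm:soe}.

Section \ref{sec:prelim} fixes the definitions, Section \ref{sec:sadic} proves the two lemmas on subshifts, and Section \ref{sec:proofs} proves the theorems. The proof of Theorem \ref{thm:main} quotes no outside result. The classical facts needed for the other three theorems are stated where they are used.

We write $\N=\{0,1,2,\dots\}$, $e_j$ for the standard basis vectors and $\one$ for the column of ones. Matrices have entries in $\N$, and \emph{positive} means that no entry is zero.

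\section{Preliminaries}\label{sec:prelim}

\subsection{Subshifts and complexity}
A \emph{subshift} over a finite alphabet $\cA$ is a non-empty closed set $Y\subseteq\cA^\Z$ with $SY=Y$, where $(Sy)_t=y_{t+1}$. Its \emph{factors} are the finite words that occur in its points, and $p_Y(n)$ is the number of factors of length $n$. It is \emph{minimal} when all its points have the same factors. It is \emph{Toeplitz} when it is the orbit closure of a sequence $y$ such that, for each $t\in\Z$, $y$ is constant on some progression $t+L\Z$ with $L\geq1$.

The \emph{dimension group} $K^0(Y,S)$ of a minimal subshift, or of a Cantor minimal system, is the quotient of $C(Y,\Z)$ by the \emph{coboundaries} $g\circ S-g$, $g\in C(Y,\Z)$. Its positive cone consists of the classes of non-negative functions, and its unit is the class of $1$.

\subsection{Dimension groups}
A \emph{simple dimension group} $(G,G^+)$ is an inductive limit
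\[
\Z^{d_0}\xrightarrow{A_0}\Z^{d_1}\xrightarrow{A_1}\Z^{d_2}\xrightarrow{A_2}\cdots
\]
with positive matrices $A_k$. The class of $x\in\Z^{d_k}$ is denoted $[x,k]$, and $G^+$ consists of the classes of non-negative vectors. We put $A_{[k,l)}=A_{l-1}\cdots A_k$.

A \emph{unit} is a non-zero $u\in G^+$. It is the class of a positive column at some level. Discarding the earlier levels and taking that column as $A_0$, we may assume that $d_0=1$ and $u=[1,0]$. We then call $(A_k)$ a \emph{presentation} of $(G,G^+,u)$. Keeping only a subsequence of the levels does not change an inductive limit or its order.

We call $G$ \emph{cyclic} if $(G,G^+)\cong(\Z,\N)$. If $G$ is not cyclic, then for each $k$,
\begin{equation}\label{eq:growth}
\text{the least entry of $A_{[k,l)}$ tends to infinity as $l\to\infty$.}
\end{equation}
Indeed, left multiplication by $A_l$ never decreases the least entry, and at least doubles it if $d_l\geq2$ or if $A_l$ is a $1\times1$ matrix other than $(1)$. Were this to happen only finitely often, we would have $A_l=(1)$ for all large $l$, and $G$ would be cyclic.

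\section{Morphisms and $\cS$-adic subshifts}\label{sec:sadic}

Let $\cA_i=\{1,\dots,m_i\}$ with $m_i\geq2$, and let $\tau_i\colon\cA_{i+1}^*\to\cA_i^*$ be morphisms, $i\in\N$. Let $B_i$ be the $m_{i+1}\times m_i$ matrix in which $B_i(a,b)$ counts the letter $b$ in $\tau_i(a)$. The \emph{$i$-blocks} are the words
\[
w_i(a)=\tau_0\circ\cdots\circ\tau_{i-1}(a),\qquad a\in\cA_i,
\]
with $w_0(a)=a$. A \emph{cutting} of a bi-infinite sequence into words $v(a)$ is a partition of $\Z$ into intervals, each labelled by a letter $a$ such that the sequence reads $v(a)$ on that interval.

\begin{definition}
The sequence $(\tau_i)$ is \emph{admissible} if, for every $i$,
\begin{itemize}
\item[(a)] each $\tau_i(a)$ begins with $1$, ends with $m_i$ and contains every letter of $\cA_i$;
\item[(b)] each sequence in $\cA_i^\Z$ has at most one cutting into the words $\tau_i(a)$.
\end{itemize}
It \emph{generates} the set $Y$ of all $y\in\cA_0^\Z$ that have a cutting into $i$-blocks for every $i$.
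\end{definition}

This set is a decreasing intersection of subshifts, so it is a subshift. In the next two lemmas, $(\tau_i)$ is admissible and generates $Y$.

\subsection{The dimension group}

\begin{lemma}\label{lem:group}
The subshift $Y$ is minimal, and $K^0(Y,S)$ is isomorphic to the ordered group $\varinjlim(\Z^{m_i},B_i)$ with unit $[\one,0]$.
\end{lemma}

\begin{proof}
By (a), the $i$-blocks have length at least $2^i$, and
\begin{equation}\label{eq:junction}
\text{every $(i+1)$-block begins with $w_i(1)$ and ends with $w_i(m_i)$.}
\end{equation}
So a factor of $Y$ of length at most $2^i$ lies in an $(i+1)$-block or in $w_i(m_i)w_i(1)$. All these words occur in each $(i+2)$-block, hence in each point of $Y$. Thus $Y$ is minimal.

By (b) and induction on $i$, each $y\in Y$ has exactly one cutting into $i$-blocks. Let $U_i(a)$ be the non-empty compact set of those $y$ for which an interval labelled $a$ starts at $0$, and let $U_i=\bigcup_aU_i(a)$. The sets $S^tU_i(a)$, with $a\in\cA_i$ and $0\leq t<|w_i(a)|$, form a finite partition of $Y$, so they are clopen.

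For $f\in C(Y,\Z)$ and $y\in U_i(a)$, put
\[
f_i(a)=\sum_{0\leq t<|w_i(a)|}f(S^ty).
\]
The function $f$ depends on finitely many coordinates. By \eqref{eq:junction}, the block $w_i(a)$ at the origin of $y$ is preceded by $w_{i-1}(m_{i-1})$ and followed by $w_{i-1}(1)$. Hence, for large $i$, the sum does not depend on $y$, and the vectors $f_i\in\Z^{m_i}$ satisfy $f_{i+1}=B_if_i$. This defines a homomorphism $\Phi(f)=[f_i,i]$. It sends the indicator of $U_j(b)$ to $[e_b,j]$. Therefore $\Phi$ is onto, it maps the non-negative functions onto the positive cone, and $\Phi(1)=[\one,0]$.

It remains to find the kernel. If $f=g\circ S-g$, then $f_i(a)$ is a difference of two values of $g$ on $U_i$. By \eqref{eq:junction}, $g$ is constant on $U_i$ for large $i$, so $\Phi(f)=0$. Conversely, if $\Phi(f)=0$, take a large $i$ with $f_i=0$ and set
\[
g(S^ty)=\sum_{0\leq s<t}f(S^sy)\qquad\text{for } y\in U_i(a),\ 0\leq t<|w_i(a)|.
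\]
Then $g$ is continuous. The formula also holds for $t=|w_i(a)|$, where both sides vanish, so $f=g\circ S-g$.
\end{proof}

\subsection{The complexity}
The point of the next bound is that it involves neither the exponents nor $m_{i+1}$.

\begin{lemma}\label{lem:count}
Suppose that, for every $j$, each $\tau_j(a)$ is a product of at most $2m_j$ powers of letters. Let $n\geq1$, and let $i$ be such that all the exponents in $\tau_i$ are at least $n$. Then
\[
p_Y(n)\leq2(m_0+\dots+m_i)^2\,n.
\]
\end{lemma}

\begin{proof}
Each point of $Y$ is a concatenation of words $w_i(a)^k$ with $k\geq n$. A window of length $n$ meets at most two of them. So every factor of $Y$ of length $n$ occurs in one of the words $w_i(a)^nw_i(b)^n$, with $a,b\in\cA_i$.

We build these words step by step. Start with the list of the $m_0$ letters. In one step, add to the list a concatenation $vv'$ or a power $v^k$ of words already in it. A step creates fewer than $n$ new factors of length $n$. Indeed, a new factor must start in a copy of $v$ and run past its end, and it is determined by the number of its letters in that copy, which lies between $1$ and $n-1$.

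Each $(j+1)$-block is obtained from the $j$-blocks in at most $4m_j$ steps. Once the $i$-blocks are listed, $m_i+m_i^2$ more steps give all the words $w_i(a)^nw_i(b)^n$. Since every $m_j\geq2$,
\[
p_Y(n)\leq m_0+n\Big(\sum_{j<i}4m_jm_{j+1}+m_i+m_i^2\Big)\leq2(m_0+\dots+m_i)^2\,n.\qedhere
\]
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\subsection{Splitting with primes}

\begin{lemma}\label{lem:split}
Let $q_1,\dots,q_{2d}$ be pairwise coprime positive integers, and let
\[
D=\begin{pmatrix}\diag(q_1,\dots,q_d)\\ \diag(q_{d+1},\dots,q_{2d})\end{pmatrix}.
\]
If $A$ has $d$ columns and all its entries exceed $\max_j q_j^2$, then $A=MD$ for a positive matrix $M$.
\end{lemma}

\begin{proof}
Let $a$ be an entry in column $j$ of $A$. Choose $1\leq x\leq q_{d+j}$ with $xq_j\equiv a\pmod{q_{d+j}}$. Then $a=xq_j+x'q_{d+j}$ with $x'\geq1$. Put $x$ and $x'$ in columns $j$ and $d+j$ of the corresponding row of $M$.
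\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $(G,G^+,u)\cong(\Z,\N,k)$, let $Y$ be a periodic orbit with $k$ points. Summing functions over $Y$ gives the isomorphism, and $p_Y\leq k$ while $p_n\to\infty$. So assume that $G$ is not cyclic, and fix a presentation $(A_k)$.

We choose levels $k_i$, integers $h_i$, and matrices $D_i$ as in Lemma \ref{lem:split}, of size $m_i\times d_{k_i}$ with $m_i=2d_{k_i}$. Start with $k_0=0$, $D_0=\binom11$ and $h_{-1}=0$. Given $k_i$ and $D_i$, make the following choices in order.
\begin{enumerate}
\item By \eqref{eq:growth} and Lemma \ref{lem:split}, choose $k_{i+1}>k_i$ and a positive matrix $M_i$ with $A_{[k_i,k_{i+1})}=M_iD_i$. This fixes $m_{i+1}$.
\item Since $n/p_n\to0$, choose $h_i>h_{i-1}$ such that
\[
2(m_0+\dots+m_{i+1})^2\,n\leq\frac{p_n}{i+1}\qquad\text{for all }n\geq h_i.
\]
\item Form $D_{i+1}$ from $m_{i+1}$ distinct primes, all larger than $h_i$ and than every entry of $M_i$.
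\end{enumerate}

Put $B_i=D_{i+1}M_i$. Each row of $B_i$ is a row of $M_i$ multiplied by its own prime, so the entries of $B_i$ exceed $h_i$. That prime is the largest prime factor of the first entry of the row, so the rows of $B_i$ are distinct. Define
\[
\tau_i(a)=1^{B_i(a,1)}\,2^{B_i(a,2)}\cdots m_i^{B_i(a,m_i)},\qquad a\in\cA_{i+1}.
\]
These words are distinct, and in a concatenation of them the cuts are exactly the places where $m_i$ is followed by $1$. Hence $(\tau_i)$ is admissible. Let $Y\subseteq\{1,2\}^\Z$ be the subshift it generates.

Consider the chain
\begin{equation}\label{eq:chain}
\Z\xrightarrow{D_0}\Z^{m_0}\xrightarrow{M_0}\Z^{d_{k_1}}\xrightarrow{D_1}\Z^{m_1}\xrightarrow{M_1}\Z^{d_{k_2}}\xrightarrow{D_2}\cdots.
\end{equation}
Along the terms $\Z^{d_{k_i}}$ its limit is $(G,G^+)$. Along the terms $\Z^{m_i}$ its limit is $\varinjlim(\Z^{m_i},B_i)$, and $u$ becomes $[\one,0]$. By Lemma \ref{lem:group}, $Y$ is minimal and $K^0(Y,S)\cong(G,G^+,u)$.

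Finally, let $h_i\leq n<h_{i+1}$. The exponents in $\tau_{i+1}$ are at least $h_{i+1}>n$, so Lemma \ref{lem:count} and choice (2) give
\[
p_Y(n)\leq2(m_0+\dots+m_{i+1})^2\,n\leq\frac{p_n}{i+1}.
\]
Thus $p_Y(n)/p_n\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:soe}]
The dimension group of a Cantor minimal system is a non-cyclic simple dimension group with unit \cite{HPS}. Apply Theorem \ref{thm:main} to it. The minimal subshift obtained has a non-cyclic group, so it is infinite and is a Cantor minimal system. By \cite[Theorem 2.1]{GPS}, Cantor minimal systems with isomorphic dimension groups with unit are strongly orbit equivalent.
\end{proof}

\subsection{The Toeplitz case}
A matrix is \emph{ERS} if all its rows have the same sum. A product of ERS matrices is ERS, and the row sums multiply. To preserve this property we use a second factorization. Let $E(q,d)$ be the $2d\times d$ matrix with rows $qe_j$ and $e_j+(q-1)e_1$, for $1\leq j\leq d$. Each of its rows has sum $q$.

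\begin{lemma}\label{lem:ers}
Let $A$ be an ERS matrix with $d$ columns, with row sum divisible by $q$ and with all entries larger than $dq^2$. Then $A=ME(q,d)$ for a positive ERS matrix $M$.
\end{lemma}

\begin{proof}
Given a row $a$ of $A$, choose $1\leq x_j\leq q$ with $x_j\equiv a_j\pmod q$, and let $c=\sum_jx_j(e_j+(q-1)e_1)$. As $q$ divides $\sum_jx_j$, we have $c\equiv a\pmod q$. The entries of $c$ are at most $dq^2$, so $a-c=\sum_jx_j'qe_j$ with integers $x_j'\geq1$. The $x_j'$ and $x_j$ form the corresponding row of $M$. Since $qM\one=A\one$, the matrix $M$ is ERS.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:toeplitz}]
Periodic orbits are Toeplitz, so we may assume that $G$ is not cyclic. We first check that it has a presentation by ERS matrices. The dimension group of an infinite Toeplitz subshift has one by \cite[Theorem 8]{GJ}.

For divisible $G$ we rescale a presentation $(A_k)$, as in \cite[Theorem 12]{GJ} and \cite{CD}. Let $N_k$ be the product of the entries of the column $A_{[0,k)}$, and let $\Delta_k$ be the diagonal integer matrix with $\Delta_kA_{[0,k)}=N_k\one$. Here $N_0=1$ and $\Delta_0=(1)$. Each $[e_j,k]$ is divisible by $N_k$ in $G$, so $A_{[k,l)}$ is divisible by $N_k$ for large $l$. After passing to a subsequence of levels, every $A_k\Delta_k^{-1}$ is therefore a positive integer matrix. Interleaving as in \eqref{eq:chain} shows that the matrices $\Delta_{k+1}A_k\Delta_k^{-1}$ present $(G,G^+,u)$. They send $N_k\one$ to $N_{k+1}\one$, so they are ERS.

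Now fix an ERS presentation $(A_k)$ and repeat the recursion in the proof of Theorem \ref{thm:main}. Note that $D_0=E(1,1)$, and replace choice (3) by the following.
\begin{itemize}
\item[($3'$)] Choose $l>k_{i+1}$ so that the row sum $q$ of $A_{[k_{i+1},l)}$ exceeds $(m_{i+1}+1)h_i$, and put $D_{i+1}=E(q,d_{k_{i+1}})$.
\end{itemize}
The row sum of $A_{[k_{i+1},l')}$ is divisible by $q$ for all $l'\geq l$. So choice (1) remains possible by Lemma \ref{lem:ers}, and every $M_i$ is ERS. Then $B_i=D_{i+1}M_i$ is ERS, with entries at least $q>(m_{i+1}+1)h_i$.

The rows of $B_i$ may now coincide. As in \cite{CD}, we record the letter $a$ in the length of a run, but we keep all runs long:
\[
\tau_i(a)=1^{h_i}\,2^{ah_i}\,1^{B_i(a,1)-h_i}\,2^{B_i(a,2)-ah_i}\,3^{B_i(a,3)}\cdots m_i^{B_i(a,m_i)}.
\]
If $m_i=2$, the word stops after the fourth power. There are $m_i+2\leq2m_i$ powers, all exponents are at least $h_i$, and the third exceeds $h_i$. In a concatenation of these words, the cuts are the starting points of the maximal runs of $1$'s of length exactly $h_i$, and the next run determines $a$. So $(\tau_i)$ is admissible. The last two paragraphs of the proof of Theorem \ref{thm:main} apply unchanged: $Y$ is minimal, with the required group and complexity.

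Since the $B_i$ are ERS, all $i$-blocks have the same length $L_i$. Take a point $y$ in the intersection of the decreasing compact sets $U_i$ from the proof of Lemma \ref{lem:group}. Its $(i+1)$-blocks start at the multiples of $L_{i+1}$. By \eqref{eq:junction}, $y$ is constant on $t+L_{i+1}\Z$ whenever $-L_i\leq t<L_i$. As $L_i\to\infty$ and $Y$ is the orbit closure of $y$, the subshift is Toeplitz.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:simplex}]
This deduction is the one in \cite{CD}. Given the simplex $K$, let $G$ be a countable dense $\QQ$-subspace, containing $1$, of the continuous affine real functions on $K$. Let $G^+$ consist of $0$ and the strictly positive functions in $G$. Then $(G,G^+,1)$ is a divisible simple dimension group with unit. Its traces, that is, the positive homomorphisms to $\R$ sending the unit to $1$, form a simplex affinely homeomorphic to $K$ (see \cite{Ef} or \cite[Theorem 3.22]{Ho}). For a Cantor minimal system, the traces of $K^0(Y,S)$ form a simplex affinely homeomorphic to $\cM(Y,S)$ \cite[Theorem 5.5]{HPS}. It remains to apply Theorem \ref{thm:toeplitz} to $(G,G^+,1)$.
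\end{proof}

\end{document}
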